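# Sharp asymptotics, explicit bounds and a converse theorem for the extreme zeros of orthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** For recurrence coefficients $a_n\approx n^r$ and $b_n\approx\gamma n^s$, Krasikov proved an upper bound for the largest zero in a restricted parameter range. He conjectured that its second term has the correct order. We prove the conjecture with the exact constant, under weaker hypotheses, and for the $j$-th largest zero. At $s=r+1$ the Airy zeros in the answer are replaced by zeros of a Bessel function in its order. We also prove explicit two-sided inequalities, valid in every degree, that have the sharp constant. Finally, for monotone coefficients our hypothesis is necessary as well as sufficient for the Airy asymptotics.

## 1. Introduction

Let $a_0=0$, $a_n>0$ for $n\ge1$, and $b_n\in\mathbb R$. Define
$$xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1},\qquad p_{-1}=0,\quad p_0=1.$$
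The zeros $X_{n,1}>\dots>X_{n,n}$ of $p_n$ are the eigenvalues of the Jacobi matrix $T_n$ with diagonal $b_0,\dots,b_{n-1}$ and off-diagonal $a_1,\dots,a_{n-1}$. By interlacing, $X_{n,j}$ is strictly increasing in $n$. Put
$$w_n=a_n+b_n+a_{n+1}.$$

Let $\zeta_1=2.3381\ldots<\zeta_2<\cdots$ be the zeros of $\operatorname{Ai}(-x)$, so that $\zeta_j\asymp j^{2/3}$. For $z>0$, let $\nu_1(z)>\nu_2(z)>\cdots$ be the real zeros of $\nu\mapsto J_\nu(z)$. For $a,d>0$ set
$$e_j(a,d)=\zeta_j\,a^{1/3}d^{2/3},\qquad E_j(a,d)=2a-d\,\nu_j(2a/d).$$

Throughout, $r>0$, $s\ge0$ and $\gamma\in\mathbb R$, with the convention $s=0$ if $\gamma=0$. We write
$$W_n=2n^r+\gamma n^s,\quad \sigma=\max(r,s),\quad \rho=\tfrac23(r+1-\sigma),\quad
\delta=\begin{cases}2r,&s<r,\\(2+\gamma)r,&s=r,\\ \gamma s,&s>r.\end{cases}$$

### 1.1 Previous results

Máté, Nevai and Totik [8] treated the symmetric case. If $b_n=0$ and $a_n=n^r(1+o(n^{-2/3}))$, then for fixed $j$
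$$X_{n,j}=2n^r-(\zeta_j+o(1))(2r)^{2/3}n^{r-2/3}.$$

Krasikov [7, Theorem 2] considered
$$a_n=n^r+o(n^{r-\rho}),\qquad b_n=\gamma n^s+o(n^{r-\rho}).\tag{1}$$
For $r\ge1$, $s<r+1$, and $\gamma\ge0$ below an explicit threshold, he proved
$$X_{n,1}\le W_n-(2^{-4/3}-o(1))\,\delta^{2/3}n^{r-\rho}.\tag{2}$$
He conjectured that $n^{r-\rho}$ is the true order of the second term, and left the second term for the least zero open.

In the symmetric case he had earlier obtained upper bounds valid for all $n\ge2$ [6]. For $a_n=n^r$ their second-order constant is $r^{2/3}$, whereas the sharp one is $\zeta_1(2r)^{2/3}$. He asked there for corresponding lower bounds.

Airy asymptotics are also known for many particular families. Turning point theory gives them for classes of smooth coefficients, or coefficients with complete asymptotic expansions. See Chen–Ismail [1], Wang–Wong [12], Geronimo [4] and Dai–Ismail–Wang [2], and see Huang–Lin–Zhao [5] for the Charlier case $r=\frac12$, $s=1$. These works yield instances of Theorem 1(i) below for fixed $j$, notably with $s=r$. We do not claim those instances as new.

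### 1.2 New results

**Theorem 1 (sharp asymptotics).**

**(i)** Let $s<r+1$ and $\delta>0$. Suppose that
$$a_n\sim n^r,\qquad w_n=W_n+o(n^{r-\rho}).\tag{A}$$
Then
$$X_{n,j}=W_n-(1+o(1))\,\zeta_j\,\delta^{2/3}n^{r-\rho}\tag{B}$$
for every fixed $j$, and more generally whenever $j=j(n)=o(n^{3\rho/2})$.

**(ii)** Let $s\ge r+1$ and $\gamma>0$. Suppose that $a_n\sim n^r$ and $b_n=\gamma n^s+o(n^{s-1})$. Then for fixed $j$
$$X_{n,j}=\gamma n^s+(c_j+o(1))\,\gamma s\,n^{s-1},\qquad c_j=\begin{cases}\nu_j\big(2/(\gamma s)\big),&s=r+1,\\-j,&s>r+1.\end{cases}$$

**(iii)** Under the hypotheses of (i) or (ii), $W_n-X_{n,j}\sim E_j(n^r,\delta n^{\sigma-1})$ whenever $j=o(n)$.

**(iv)** If $\delta<0$, $a_n\sim n^r$ and $b_n\sim\gamma n^s$, then $X_{n,j}$ has a finite limit for each fixed $j$.

**(v)** If $\delta=0$, then $W_n\equiv0$ and lower-order terms matter. Suppose that $a_n\sim n^r$ and $w_n=\kappa n^\tau+o(n^{(r+2\tau-2)/3})$, where $\kappa>0$ and $\max(0,r-2)<\tau<r$. Then for fixed $j$
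$$X_{n,j}=\kappa n^\tau-(\zeta_j+o(1))(\kappa\tau)^{2/3}n^{(r+2\tau-2)/3}.$$

For $s<r+1$ we have $0<\rho\le 2/3$, so (1) implies (A). Part (i) therefore proves Krasikov's conjecture. It turns (2) into an equality, with $\zeta_1\approx2.338$ in place of $2^{-4/3}\approx0.397$. It also removes the condition $r\ge1$ and the upper bound on $\gamma$.

Replacing $b_n$ by $-b_n$ reflects the zeros, so the theorem also describes the least zeros. Assume (1), with $\gamma\ge0$ and $s<r+1$.

- If $s<r$, or if $s=r$ and $\gamma<2$, the $j$-th smallest zero is
$$\gamma n^s-2n^r+(\zeta_j+o(1))\,\delta_-^{2/3}n^{r-2/3},$$
where $\delta_-=2r$ or $\delta_-=(2-\gamma)r$, respectively.
- If $s>r$, or if $s=r$ and $\gamma>2$, it has a finite limit.

The next theorem is non-asymptotic. For real $N>0$ write $\chi_t=\max(0,1-t/N)$.

**Theorem 2 (every degree, every zero).** Let $n\ge1$, $d>0$ and $0<N\le n$. Suppose that for $1\le m\le n$
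$$\chi_m^2a_n\le a_{n-m}\le a_n,\qquad \frac{dN}{2}(1-\chi_m^2)\le w_n-w_{n-m}\le \frac{dm}{\chi_m^2},\tag{3}$$
where the last inequality is void if $\chi_m=0$. Then for all $1\le j\le n$ we have $X_{n,j}<w_n$, and
$$\left|\frac1{w_n-X_{n,j}}-\frac1{E_j(a_n,d)}\right|\le\frac2{dN},\tag{4}$$
$$\left|\frac1{w_n-X_{n,j}}-\frac1{\zeta_j\,a_n^{1/3}d^{2/3}}\right|\le\frac2{dN}+\frac1{6a_n}.\tag{5}$$
For $a_i=i^r$ and $b_i=\gamma i^s$ with $\gamma\ge0$ (and $0^0=1$), condition (3) holds for every $n\ge1$, with
$$d=rn^{r-1}+r(n+1)^{r-1}+\gamma sn^{s-1},\qquad N=\frac{n}{\max(1,r-1,s-1)}.$$

Inequality (5) always bounds $X_{n,j}$ from above. It bounds it from below as soon as its right side is less than $1/e_j(a_n,d)$. For the pure powers the right side is $O(n^{-r})$. So for $s<r+1$ and fixed $j$ it gives a power-saving error term:
$$X_{n,j}=w_n-\zeta_j\,n^{r/3}d^{2/3}+O(n^{r-2\rho}).$$

Finally, hypothesis (A) cannot be weakened for monotone coefficients, which are the setting of [7].

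**Theorem 3 (converse).** Let $s<r+1$ and $\delta>0$. Let $a_n$ and $b_n$ be eventually nondecreasing, with no assumption on their growth. Then (B) holds for every fixed $j$ if and only if (A) holds.

In particular, for nondecreasing $a_n$ the hypothesis of Máté, Nevai and Totik is necessary for their conclusion.

To our knowledge, Theorems 2 and 3 are new even when $b_n\equiv0$. Theorem 1 follows from Theorem 7 below, which does not require power growth.

**Sources of the ideas.** Viewing the corner of a tridiagonal matrix as a discretised Airy operator is familiar from Edelman–Sutton [3] and Ramírez–Rider–Virág [10], where qualitative limits for fixed $j$ are studied. The Bessel solution of our model operator is classical (see [11]). Comparing discrete and continuous eigenvalues by interpolation and averaging goes back to Pólya and Weinberger (see [13]). The proof of Theorem 3 is in the spirit of inverse nodal problems [9].

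## 2. Two tools

All vectors are real. Eigenvalues of quadratic forms are listed in increasing order.

The first tool is Jacobi's ground state identity. For a positive sequence $y$ put
$$w_i^y=b_i+\frac{a_iy_{i-1}+a_{i+1}y_{i+1}}{y_i}.$$
Thus $w^y=w$ when $y\equiv1$. If $u_i=y_if_i$ for $0\le i<n$, and $f_n=0$, then expanding the squares gives
$$\langle(x-T_n)u,u\rangle=\sum_{i=1}^{n}a_iy_{i-1}y_i(f_i-f_{i-1})^2+\sum_{i=0}^{n-1}(x-w_i^y)y_i^2f_i^2.\tag{6}$$

The second tool compares reciprocals of eigenvalues.

**Lemma 4.** Let $Q,Q'$ be positive definite closed forms with discrete spectra and $j$-th eigenvalues $\lambda_j,\lambda_j'$. Suppose a linear map $S$ from the domain of $Q$ to that of $Q'$ satisfies
$$Q'(Su)\le Q(u),\qquad \|Su\|^2\ge\|u\|^2-c\,Q(u).$$
Then $1/\lambda_j'\ge1/\lambda_j-c$.

*Proof.* We may assume $\mu=1/\lambda_j-c>0$. On the span of the first $j$ eigenvectors of $Q$,
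$$\|Su\|^2\ge\mu Q(u)\ge\mu Q'(Su).$$
So $S$ is injective on this span, and the min–max principle gives $\lambda_j'\le1/\mu$. ∎

## 3. The model operator

On $\ell^2(\{1,2,\dots\})$ consider the form
$$q(v)=a\sum_{m\ge0}(v_{m+1}-v_m)^2+d\sum_{m\ge1}mv_m^2,\qquad v_0=0.$$

**Lemma 5.** The eigenvalues of $q$ are $E_j=E_j(a,d)$. They are nondecreasing in $a$ and in $d$, and $E_j(ta,td)=tE_j(a,d)$ for $t>0$. With $e_j=e_j(a,d)$ and $h=\max(d,a^{1/3}d^{2/3})$,
$$jd\le E_j\le jd+4a,\tag{7}$$
$$\left|\frac1{E_j}-\frac1{e_j}\right|\le\frac1{6a},\tag{8}$$
$$h\le E_j\le(j+2\zeta_j)h.\tag{9}$$

*Proof.* The operator of $q$ is $\operatorname{diag}(dm)$ plus an operator lying between $0$ and $4a$. Hence its spectrum is discrete and its eigenvalues satisfy (7). Monotonicity and homogeneity follow from min–max.

Write $E=2a-d\nu$ and $z=2a/d$. The eigenvalue equation becomes
$$v_{m-1}+v_{m+1}=\frac{2(\nu+m)}z\,v_m\qquad(m\ge1).$$
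It has the nonzero, superexponentially decaying solution $J_{\nu+m}(z)$. The Wronskian of two solutions is constant, so every $\ell^2$ solution is a multiple of this one. Thus $E$ is an eigenvalue exactly when $J_\nu(z)=0$, and it is then simple.

To prove (8), consider on $L^2(0,\infty)$ the form
$$\mathfrak q(U)=\int_0^\infty\big(a\,U'(x)^2+d\cdot x\,U(x)^2\big)\,\mathrm dx,\qquad U(0)=0.$$
Its eigenvalues are the $e_j$, with eigenfunctions $\operatorname{Ai}((d/a)^{1/3}x-\zeta_j)$. Put $\phi(x)=\max(0,1-|x|)$.

*From sequences to functions.* Given $v$, let $U(x)=\sum_{m\ge1} v_m\phi(x-m)$. Then
$$\int_0^\infty U'^2=\sum_{m\ge0}(v_{m+1}-v_m)^2,\qquad \int_0^\infty U^2=\|v\|^2-\frac16\sum_{m\ge0}(v_{m+1}-v_m)^2.$$
By convexity $U(x)^2\le\sum v_m^2\phi(x-m)$, so $\int_0^\infty xU^2\le\sum mv_m^2$. Lemma 4 gives $1/e_j\ge1/E_j-1/(6a)$.

*From functions to sequences.* Given $U$, extend it to an odd function on $\mathbb R$. For $m\in\mathbb Z$ put $v_m=\int U(m+x)\phi(x)\,\mathrm dx$. This sequence is odd, so $v_0=0$. We have
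$$v_{m+1}-v_m=\int\phi(x)\int_0^1U'(m+x+t)\,\mathrm dt\,\mathrm dx,$$
and $\sum_{m\ge1}m\phi(x-m)=x$ for $x\ge0$. Jensen's inequality therefore gives
$$\sum_{m\in\mathbb Z}(v_{m+1}-v_m)^2\le\int_{\mathbb R}U'^2,\qquad \sum_{m\ge1}mv_m^2\le\int_0^\infty xU^2.$$
The translates of $\phi$ sum to $1$, and a mean minimises the mean square deviation. Hence
$$\begin{aligned}
\int_{\mathbb R}U^2-\sum_{m\in\mathbb Z}v_m^2
&=\sum_m\int\big(U(m+x)-v_m\big)^2\phi(x)\,\mathrm dx\\
&\le\sum_m\int\big(U(m+x)-U(m)\big)^2\phi(x)\,\mathrm dx\\
&=\sum_m\int_0^1\Big[(1-x)\Big(\int_m^{m+x}U'\Big)^2+x\Big(\int_{m+x}^{m+1}U'\Big)^2\Big]\mathrm dx\\
&\le\int_0^1x(1-x)\,\mathrm dx\int_{\mathbb R}U'^2=\frac16\int_{\mathbb R}U'^2,
\end{aligned}$$
where the last inequality is Cauchy–Schwarz. By oddness, the sums over $\mathbb Z$ and integrals over $\mathbb R$ are twice their half-line versions. So $q(v)\le\mathfrak q(U)$ and $\|v\|^2\ge\|U\|^2-\mathfrak q(U)/(6a)$. Lemma 4 gives the other half of (8).

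It remains to prove (9). If $a\le d$, then $h=d\le E_1$. If $a>d$, then $h<a$, and (8) gives
$$\frac1{E_1}\le\frac1{\zeta_1h}+\frac1{6h}<\frac1h.$$
For the upper bound, if $e_j\le3a$ then (8) gives $E_j\le2e_j\le2\zeta_jh$. Otherwise (7) gives $E_j\le jd+\frac43e_j\le(j+2\zeta_j)h$. ∎

## 4. Comparison with the model

For $\alpha_m>0$ and $V_m\ge0$, consider on $\mathbb R^n$ the positive definite form
$$Q(u)=\sum_{m=0}^{n-1}\alpha_m(u_{m+1}-u_m)^2+\sum_{m=1}^nV_mu_m^2,\qquad u_0=0.\tag{10}$$
Let $\lambda_1,\dots,\lambda_n$ be its eigenvalues.

**Proposition 6.** Let $a,d>0$, $0<N\le n$ and $1\le j\le n$.

**(a)** If $\alpha_m\ge a\chi_m^2$ and $V_m\ge\frac{dN}2(1-\chi_m^2)$ for all indices in (10), then
$$\frac1{\lambda_j}\le\frac1{E_j(a,d)}+\frac2{dN}.$$

**(b)** If $\alpha_m\le a$ and $\chi_m^2V_m\le dm$ for all indices $m<N$, then
$$\frac1{\lambda_j}\ge\frac1{E_j(a,d)}-\frac2{dN}.$$

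*Proof.* For any sequence $u$,
$$(\chi_{m+1}u_{m+1}-\chi_mu_m)^2=\chi_m\chi_{m+1}(u_{m+1}-u_m)^2+(\chi_{m+1}-\chi_m)(\chi_{m+1}u_{m+1}^2-\chi_mu_m^2).$$
If $u_0=0$, the last terms sum over $m\ge0$ to
$$-\sum_{m\ge1}\chi_m(\chi_{m+1}-2\chi_m+\chi_{m-1})u_m^2.$$
This is at most $0$, because $\chi$ is nonnegative and convex. Therefore
$$\sum_{m\ge0}(\chi_{m+1}u_{m+1}-\chi_mu_m)^2\le\sum_{m\ge0}\chi_m^2(u_{m+1}-u_m)^2.\tag{11}$$
We also have
$$m\chi_m^2\le\frac N2(1-\chi_m^2)\le\min(m,N),\tag{12}$$
since the middle term equals $m(1+\chi_m)/2$ for $m\le N$ and $N/2$ for $m\ge N$.

As $\chi_m=0$ for $m\ge n$, multiplication by $\chi$ can be regarded as a map from $\mathbb R^n$ to $\ell^2$, or from $\ell^2$ to $\mathbb R^n$.

In case (a), (11) and (12) give $q(\chi u)\le Q(u)$. Moreover,
$$\|u\|^2-\|\chi u\|^2=\sum(1-\chi_m^2)u_m^2\le\frac2{dN}\,Q(u).$$

In case (b), the differences of $\chi v$ vanish for $m\ge N$, so (11) gives $Q(\chi v)\le q(v)$. By (12),
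$$\|v\|^2-\|\chi v\|^2\le\frac2N\sum mv_m^2\le\frac2{dN}\,q(v).$$

In both cases Lemma 4 finishes the proof. ∎

**Proof of Theorem 2.** In (6) take $y\equiv1$ and $x=w_n$, and substitute $m=n-i$. The form of $w_n-T_n$ becomes (10), with
$$\alpha_m=a_{n-m},\qquad V_m=w_n-w_{n-m}.$$
So $\lambda_j=w_n-X_{n,j}>0$. Proposition 6 gives (4), and (8) then gives (5).

For the pure powers, let $K=\max(1,r-1,s-1)$ and $w(t)=t^r+(t+1)^r+\gamma t^s$. Then $w_i=w(i)$, $d=w'(n)$ and $N=n/K$. For $x\ge n$ and $0\le t<N$, Bernoulli's inequality gives $(1-t/x)^K\ge\chi_t$. Since $|r-1|\le K$ and $|s-1|\le K$, applying this to each term of $w'$ yields
$$d\chi_t\le w'(n-t)\le d/\chi_t\qquad(0\le t<N).$$
The left inequality also holds for $N\le t<n$. Integrate over $0<t<m$, using $\int_0^m\chi_t\,\mathrm dt=\frac N2(1-\chi_m^2)$. This gives the conditions on $w$ in (3).

Finally, $r\le2K$, so $\chi_m^2\le(1-m/n)^r\le1$. These are the conditions on $a$. ∎

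## 5. A general asymptotic theorem

**Theorem 7.** Let $G_n\to\infty$ be eventually strictly increasing. Put
$$d_n=G_n-G_{n-1},\qquad h_n=\max(d_n,\,a_n^{1/3}d_n^{2/3}).$$
Assume the following.

1. For large $n$ there are integers $1\le N_n\le n/2$ such that $a_{n+m}/a_n\to1$ and $d_{n+m}/d_n\to1$, uniformly for $|m|\le N_n$.
2. For some positive sequence $y_n\to1$, we have $w_n^y=G_n+o(h_n)$.

If $j=j(n)$ satisfies $E_j(a_n,d_n)=o(d_nN_n)$, then
$$G_n-X_{n,j}\sim E_j(a_n,d_n).$$

*Proof.* By (7) and (9), the condition on $j$ implies $j=o(n)$ and $h_n=o(d_nN_n)$. After changing finitely many terms, we may assume that $G$ is strictly increasing from the index $0$.

Fix $0<\varepsilon<1/8$. After replacing finitely many $y_i$ by $1$, which preserves assumption 2, we may assume that $|y_iy_k-1|\le\varepsilon$ for all $i,k$.

*Step 1: control of the error at all indices.* We claim that for large $n$,
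$$|w_i^y-G_i|\le\varepsilon(h_n+G_n-G_i)\qquad(0\le i<n).\tag{13}$$
Let $i$ be large and $n>i$. If $n\le i+N_i$, assumption 1 gives $h_i\le2h_n$. Otherwise it gives $G_n-G_i\ge N_id_i/2\ge h_i$. In both cases $h_i\le2(h_n+G_n-G_i)$.

Assumption 2 now gives (13) for $i_0\le i<n$, with $i_0$ independent of $n$. For the finitely many $i<i_0$, (13) holds for large $n$ because $G_n\to\infty$.

*Step 2: removing the error.* Let $\lambda_j$ be the $j$-th eigenvalue of
$$Q(f)=\sum_{i=1}^na_i(f_i-f_{i-1})^2+\sum_{i=0}^{n-1}(G_n-G_i)f_i^2,\qquad f_n=0.$$
For $u_i=y_if_i$, (6) and (13) give
$$\big|\langle(G_n-T_n)u,u\rangle-Q(f)\big|\le3\varepsilon\big(Q(f)+h_n\|f\|^2\big).$$
Also $\big|\|u\|^2-\|f\|^2\big|\le\varepsilon\|f\|^2$.

Put $R=Q(f)/\|f\|^2$. The Rayleigh quotient of $G_n-T_n$ at $u$ then lies between $R-8\varepsilon(R+h_n)$ and $R+8\varepsilon(R+h_n)$. Both bounds increase with $R$, so min–max gives
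$$|G_n-X_{n,j}-\lambda_j|\le8\varepsilon(\lambda_j+h_n).\tag{14}$$

*Step 3: comparison.* The form $Q$ is (10) with $\alpha_m=a_{n-m}$ and $V_m=G_n-G_{n-m}$. For large $n$ and $m\le N_n$, the ratios $\alpha_m/a_n$ and $V_m/(md_n)$ lie in $[1-\varepsilon,1+\varepsilon]$. Moreover $V_m$ increases with $m$.

By (12), Proposition 6(a) applies with $N=N_n$ and $(a,d)=(1-\varepsilon)(a_n,d_n)$. Part (b) applies with $(a,d)=(1+\varepsilon)(a_n,d_n)$. Writing $E=E_j(a_n,d_n)$ and using homogeneity, we get
$$\frac1{1+\varepsilon}\Big(1-\frac{2E}{d_nN_n}\Big)\le\frac E{\lambda_j}\le\frac1{1-\varepsilon}\Big(1+\frac{2E}{d_nN_n}\Big).$$
Combine this with (14) and $h_n\le E$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

**Proof of Theorem 1.** We use Theorem 7 with $y\equiv1$. In each application below, $a_n$ and $d_n$ are asymptotic to positive multiples of powers of $n$. So assumption 1 holds for every choice $N_n=o(n)$. It therefore suffices to check assumption 2 and
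$$E_j(a_n,d_n)=o(nd_n),\tag{15}$$
since we may then take $N_n=\lfloor(nE_j(a_n,d_n)/d_n)^{1/2}\rfloor$.

By monotonicity and homogeneity, replacing $a_n,d_n$ by asymptotically equivalent sequences multiplies $E_j$ by $1+o(1)$, uniformly in $j$.

*Parts (i)–(iii).* Take $G_n=W_n$, so that $d_n\sim\delta n^{\sigma-1}$.

In case (i), $h_n\sim\delta^{2/3}n^{r-\rho}$, and assumption 2 is part of (A). In case (ii), $h_n\asymp n^{s-1}$, and
$$w_n-W_n=o(n^r)+o(n^{s-1})=o(h_n).$$

Let $j=o(n)$. If $s>r$, then $a_n=o(nd_n)$, and (15) follows from (7). If $s\le r$, then $e_j(a_n,d_n)\asymp(j/n)^{2/3}n^r=o(a_n)$. By (8), $E_j\sim e_j$, and (15) follows again. This proves (iii).

In case (i), $e_j/a_n\asymp j^{2/3}n^{-\rho}\to0$ when $j=o(n^{3\rho/2})$. Then $E_j\sim e_j$ by (8), which gives (B).

In case (ii), with $j$ fixed, (iii) and (9) give
$$X_{n,j}=W_n-E_j(n^r,\gamma sn^{s-1})+o(n^{s-1}).$$
For $s=r+1$ insert the definition of $E_j$. For $s>r+1$ use (7).

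*Part (iv).* Here $w_n\to-\infty$. By (6), $X_{n,j}\le\sup_iw_i<\infty$, and $X_{n,j}$ increases with $n$.

*Part (v).* Take $G_n=\kappa n^\tau$. Then $d_n\sim\kappa\tau n^{\tau-1}$ and
$$h_n\sim(\kappa\tau)^{2/3}n^{(r+2\tau-2)/3}.$$
Thus assumption 2 holds. Since $\tau>r-2$, we have $h_n=o(nd_n)$, so (9) gives (15). Since $h_n=o(a_n)$, (8) gives $E_j\sim e_j$. ∎

**Example (superpolynomial growth).** Let $b_n=0$ and $a_n=\exp(n^\beta)$ for $n\ge1$, where $0<\beta<1$. Apply Theorem 7 with $G_n=2a_n$, $y\equiv1$ and $N_n=\lfloor n^{(1-\beta)/2}\rfloor$. Together with (8), it gives for fixed $j$
$$X_{n,j}=a_n\Big(2-(\zeta_j+o(1))\,(2\beta n^{\beta-1})^{2/3}\Big).$$

## 6. The converse

The following lemma bounds the coefficients in terms of the zeros.

**Lemma 8.** Let $x$ be a real number that is not a zero of any $p_i$. Let $P>j\ge1$ and $k=R-P\ge3$ be integers, and suppose that
$$X_{P-1,j}<x<X_{P,j},\qquad X_{R-1,j+1}<x<X_{R,j+1}.$$
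If $a_i$ and $b_i$ are nondecreasing for $P\le i\le R$, then
$$b_P+2a_P\cos\frac\pi{k-1}\le x\le b_R+2a_R\cos\frac\pi{k+1}.$$

*Proof.* For $P\le i<R$, the polynomial $p_i$ has exactly $j$ zeros above $x$. By interlacing, $p_{P-1}$ has $j-1$ such zeros and $p_R$ has $j+1$. So $z_i=(-1)^jp_i(x)$ is positive for $P\le i<R$ and negative for $i=P-1$ and $i=R$.

Let $T$ be the Jacobi submatrix on the indices $P,\dots,R-1$. Let $T'$ be the one on $P+1,\dots,R-2$. With $z$ restricted accordingly, the recurrence gives the componentwise inequalities
$$Tz\ge xz,\qquad T'z\le xz.$$
Pairing these with the positive top eigenvectors gives $\lambda_{\max}(T')\le x\le\lambda_{\max}(T)$.

The top eigenvalue of a Jacobi matrix is nondecreasing in its entries. For constant entries $a,b$ and size $m$, it equals $b+2a\cos\frac\pi{m+1}$. Since $T'$ and $T$ have sizes $k-2$ and $k$, the claim follows. ∎

**Proof of Theorem 3.** Sufficiency is Theorem 1(i). Assume now that (B) holds for every fixed $j$. Put
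$$H_n=\delta^{2/3}n^{r-\rho},\qquad \ell_n=\delta^{-1/3}n^{\rho/2}.$$
Then $\ell_n\to\infty$, $\ell_n=o(n)$, and $H_n=n^r\ell_n^{-2}=\delta n^{\sigma-1}\ell_n$. So for fixed $j$ and integers $m=O(\ell_n)$, (B) gives
$$X_{n+m,j}=W_n+H_n\big(m/\ell_n-\zeta_j+o(1)\big).\tag{16}$$

Define
$$\theta_n=\frac{a_n}{n^r},\qquad \eta_n=\frac{b_n+2a_n-W_n}{H_n},\qquad g_j=\zeta_{j+1}-\zeta_j,\qquad \omega_j=\frac{\pi^2}{g_j^2}.$$
We will show that $\theta_n\to1$ and $\eta_n\to0$.

The function $\operatorname{Ai}(-t)$ solves $Y''+tY=0$. By Sturm comparison,
$$\zeta_j<\omega_j<\zeta_{j+1}.\tag{17}$$
In particular, $\omega_j$ increases strictly to infinity and $g_j\to0$.

Fix $j$. For large $n$, take $P=n$ and choose $x\in(X_{n-1,j},X_{n,j})$ that is not a zero of any $p_i$. Then $x=W_n-(\zeta_j+o(1))H_n$. By (16) and the monotonicity of $X_{i,j+1}$ in $i$, the index $R$ of Lemma 8 exists and $k=(g_j+o(1))\ell_n$. Hence
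$$2-2\cos\frac\pi{k\pm1}=(\omega_j+o(1))\,\ell_n^{-2}.$$
The left inequality of Lemma 8 gives
$$\theta_n(\omega_j+o(1))-\eta_n\ge\zeta_j+o(1).\tag{18}$$

Next take $R=n$ and choose such an $x$ in $(X_{n-1,j+1},X_{n,j+1})$. Now $x=W_n-(\zeta_{j+1}+o(1))H_n$. By (16), the index $P$ exists and again $k=(g_j+o(1))\ell_n$. The right inequality of Lemma 8 gives
$$\theta_n(\omega_j+o(1))-\eta_n\le\zeta_{j+1}+o(1).\tag{19}$$

Subtracting (18) with $j=1$ from (19) with $j=2$, we get
$$\theta_n(\omega_2-\omega_1+o(1))\le\zeta_3-\zeta_1+o(1).$$
So the positive sequence $\theta_n$ is bounded. By (18) and (19), $\eta_n$ is bounded too.

Let $(\theta,\eta)$ be any limit point of $(\theta_n,\eta_n)$. Then $\zeta_j\le\theta\omega_j-\eta\le\zeta_{j+1}$ for every $j$. Together with (17), this gives
$$|(\theta-1)\omega_j-\eta|\le g_j\qquad\text{for all }j.$$
Letting $j\to\infty$ forces $\theta=1$, and then $\eta=0$. Thus
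$$a_n\sim n^r,\qquad b_n+2a_n=W_n+o(H_n).$$

Finally, monotonicity gives $b_n+2a_n\le w_n\le b_{n+1}+2a_{n+1}$ for large $n$. Since $W_{n+1}-W_n=o(H_n)$, (A) follows. ∎

**Remark (monotonicity cannot be dropped).** Let $s<r+1$, $\delta>0$ and $c\ne0$. For $n\ge1$ take
$$a_n=n^r,\qquad b_n=\gamma n^s+4c(-1)^nn^{r-\rho/2}-4c^2n^{r-\rho}.$$
Then (A) fails. For large $n$ put $y_n=1+t_n$, where $t_n=c(-1)^nn^{-\rho/2}$. We have
$$w_n^y=b_n+2n^r\,\frac{1-t_n}{1+t_n}+O(n^{r-1})=W_n+O\big(n^{r-3\rho/2}+n^{r-1}\big)=W_n+o(n^{r-\rho}).$$
By Theorem 7 and (8), (B) nevertheless holds for every fixed $j$.
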